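# A short proof that computability of register transducers is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exibard, Filiot, Lhote and Reynier proved that one can decide whether a nondeterministic register transducer defines a computable, or a uniformly computable, function of infinite data words. Their theorem covers decidable oligomorphic domains and $(\mathbb N,<)$, with PSPACE-completeness in the main cases. We give a short proof of the whole theorem, with guessing allowed. Functionality, continuity and uniform continuity become one problem, which two lemmas about loops solve for both kinds of domain at once.

## 1. The theorem

### Definitions

A *domain* $\mathbb D$ is a countably infinite structure with finitely many relations and constants, including equality and a constant $c$. It is *oligomorphic* if each $\mathbb D^k$ has finitely many orbits under automorphisms. An oligomorphic domain is

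- *decidable* if its first-order theory is decidable and the number of orbits of $\mathbb D^k$ is computable from $k$;
- *polynomially decidable* if its theory is in PSPACE and each orbit of $\mathbb D^k$ is defined by a formula of length polynomial in $k$.

A domain is *representable* if its elements are coded by a decidable set of strings on which its relations are decidable. The domain $(\mathbb N,<,0)$, which is not oligomorphic, has its usual coding.

A *transducer* $T$ has finitely many states and finitely many registers, initialised with constants. A transition reads a letter of $\mathbb D$ and tests a quantifier-free formula about that letter and the registers. Each register then keeps its value, stores the letter, or guesses an arbitrary value. Finally the transition outputs a finite, possibly empty, word of register contents. Acceptance is by a Büchi condition, and, as in [1], accepting runs have infinite output. So $T$ defines a relation $[\![T]\!]\subseteq\mathbb D^\omega\times\mathbb D^\omega$. It is *functional* if this relation is a partial function $f$.

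Positions in words start at $0$. Continuity of $f$ refers to the prefix topology on $\operatorname{dom}f$. A map $m:\mathbb N\to\mathbb N$ is a *modulus* of $f$ if words of $\operatorname{dom}f$ that agree on their first $m(i)$ letters have images that agree on their first $i$ letters. The function is *uniformly continuous* if it has a modulus.

A Turing machine *computes* $f$ if, reading any $x\in\operatorname{dom}f$ from left to right, it writes $f(x)$ on a write-only tape. It *$m$-computes* $f$ if it also writes the first $i$ letters before reading more than $m(i)$ letters. The function is *uniformly computable* if it is $m$-computable for some computable $m$.

**Theorem** (Exibard, Filiot, Lhote, Reynier [1]). *Let $\mathbb D$ be a decidable oligomorphic domain, or $(\mathbb N,<,0)$.*

**(a)** *Functionality of transducers is decidable. So are continuity and uniform continuity of functional transducers.*

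**(b)** *Let $\mathbb D$ be representable and let $f$ be defined by a transducer. Then $f$ is computable iff it is continuous, uniformly computable iff it is uniformly continuous, and $m$-computable iff $m$ is a modulus. The machine can be constructed from the transducer. Hence computability and uniform computability are decidable.*

**(c)** *If $\mathbb D$ is polynomially decidable or is $(\mathbb N,<,0)$, these decision problems are PSPACE-complete.*

### Previous work

Over finite alphabets, Prieur [4] showed that continuity is decidable. Dave, Filiot, Krishna and Lhote [5] placed it in NL and proved it equivalent to computability. Exibard, Filiot and Reynier [3] treated data with equality only, without guessing. To my knowledge, the only proof of the full theorem is that of [1]; see also the thesis [2]. The authors of [1] report that they could not extend Prieur's method to $(\mathbb N,<)$ with guessing. The emptiness problem over ordered domains was studied earlier in [6, 7, 8].

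### What is new

The contribution is the proof. It rests on two simplifications.

1. The two differing output letters are guessed in the initial configuration, and only output produced *before* them is counted. A loop that counts nothing can then be pumped without disturbing the mismatch.
2. Over $\mathbb N$, a loop is iterated by one piecewise linear map of the rationals, and values are then replaced by their ranks. A threshold separates the values that must stabilise from those that may escape to infinity.

| In [1] | Here |
|---|---|
| Separate patterns for functionality and continuity, the latter with three cases, each treated again over $\mathbb N$ | One pattern with one proof (Proposition 5) |
| Short mismatches by loop removal, re-pumping and a quantitative Bézout identity | A counter on a finite graph (Lemma 6) |
| Over $\mathbb N$: Ramsey's theorem, chain arguments, widening, gluing, and a separate argument for large guesses | Lemmas 2 and 3 |
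| Two next-letter algorithms | One machine that only calls an emptiness test |

Several ingredients are borrowed. Iterating a loop by an automorphism comes from [1]. So does condition (L3) below, including the idea of imposing it only on the low registers. A closely related condition appears in [8]. Locating a mismatch with a counter goes back to [9], the proof of Lemma 6 is classical hill-cutting [10], and searching a graph of orbits is standard [11].

No lemma of these papers is assumed. We use only König's lemma, Savitch's theorem, and the fact that in a countable oligomorphic structure every orbit of tuples is first-order definable [12, Theorem 7.3.1].

## 2. Three problems are one

An *automaton* has finitely many states, a finite set $R$ of registers, an initial state with a quantifier-free condition on the initial values, and a finite list of accepting sets of states. Each transition carries a quantifier-free formula relating the old and new register values. A *configuration* is a state together with register values.

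A *run* records configurations $C_0,C_1,\dots$, with $C_0$ initial, and the transitions between them. It is *accepting* if it visits every accepting set infinitely often. An *embedding* is an injective map preserving the constants, the relations and their negations. Since all tests are quantifier-free, embeddings send runs to runs with the same transitions. This holds for transducers too.

From $T$ we build an automaton $A$ of polynomial size that simulates $T$ with two more registers. The register $\mathit{in}$ holds the letter just read, and initially $c$. The register $\mathit{val}$ starts with an arbitrary value and never changes.

Once during a run, $A$ may *mark* one of the letters being output, provided it equals $\mathit{val}$. The state remembers whether this has happened, and accepting states require that it has. The *weight* of a transition is the number of letters it outputs before the mark. In particular, all transitions after the mark have weight $0$. The weight of a run is the sum over its transitions. Thus:

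> $A$ has an accepting run with input $x$, weight $i$ and $\mathit{val}=a$ iff some $(x,y)\in[\![T]\!]$ has $y_i=a$. $\qquad(*)$

Let $B$ run two instances of $A$ side by side, on disjoint register sets $R_1,R_2$. Its accepting sets require both components to accept. The only link between the components is the initial condition $\mathit{val}_1\ne\mathit{val}_2$. A step of $B$ is *synchronous* if both components read the same letter, and *silent* if both weights are $0$.

Let $J\subseteq\{1,2\}$. A **$J$-conflict** is a sequence $(\rho_n)$ of accepting runs of $B$ over $\mathbb D$ such that

- for some fixed $i$, both components of every $\rho_n$ have weight $i$;
- the first $n$ steps of $\rho_n$ are synchronous;
- for $j\in J$, component $j$ of $\rho_n$ does not depend on $n$.

**Lemma 1.** *$T$ is not functional iff there is a $\{1,2\}$-conflict. A functional $T$ is not continuous iff there is a $\{1\}$-conflict, and not uniformly continuous iff there is an $\varnothing$-conflict.*

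*Proof.* The first claim follows directly from $(*)$. Uniform continuity fails iff, for some $\ell$ and every $n$, there are $x,x'\in\operatorname{dom}f$ that agree on $n$ letters and whose images differ at a position $i<\ell$. One $i$ then works for infinitely many $n$, hence for all $n$. By $(*)$, this says that there is an $\varnothing$-conflict. Discontinuity is the same statement with $x$ fixed, and then the run on $x$ can be fixed too. ∎

## 3. Loops

We work in an oligomorphic structure $\mathbb U\supseteq\mathbb D$. In the *oligomorphic case*, $\mathbb U=\mathbb D$. In the *order case*, $\mathbb D=(\mathbb N,<,0)$ and $\mathbb U=(\mathbb Q_{\ge0},<,0)$. From now on, orbits and automorphisms are those of $\mathbb U$. Automorphisms do not act on states. A *copy* of a segment of a run is its image under an automorphism.

Call a subset of $\mathbb Q_{\ge0}$ *discrete* if it contains $0$ and has finitely many points in each bounded interval. An increasing bijection between discrete sets extends to an automorphism by linear interpolation, with slope $1$ after the last point if there is one. In particular, the orbit of a tuple is determined by how its entries compare with each other and with $0$.

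Fix an automaton and a set $S\subseteq R$. In the oligomorphic case, the segment $[s,t]$ of a run, with $s<t$, is an **$S$-loop** if $C_s$ and $C_t$ lie in the same orbit. In the order case, it is an **$S$-loop** if there is a rational *threshold* $\theta>0$ such that:

- **(L1)** $(C_s,\theta)$ and $(C_t,\theta)$ lie in the same orbit.
- **(L2)** At times $0,\dots,t$, all registers in $S$ are below $\theta$.
- **(L3)** Among the registers below $\theta$ in $C_s$, none has a smaller value in $C_t$, and those with the same value in $C_t$ lie below those with a larger value in $C_t$.

Being an $S$-loop depends only on the run up to time $t$, and is invariant under automorphisms.

The threshold matters when, for example, runs guess ever larger numbers and count down from them. These runs have no limit over $\mathbb N$, yet they can witness a discontinuity. The decreasing register is then placed above $\theta$.

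A sequence of runs *converges on $S$* if, at each fixed time, the value of each register in $S$ is eventually constant along the sequence. The next two lemmas turn convergence into loops and loops into convergence.

**Lemma 2 (extraction).** *Let $(\rho_n)$ be infinite runs over $\mathbb D$ that converge on $S$. After passing to a subsequence, the transition at each fixed step is eventually constant, and there is an infinite set $I$ of times with this property: for all $s<t$ in $I$, the segment $[s,t]$ is an $S$-loop of $\rho_n$ for all large $n$.*

*Proof.* By a diagonal argument, assume that for each $t$ the transition at step $t$ and the orbit of the configuration at time $t$ are eventually constant. Choose an infinite set $I$ of times with the same eventual orbit. This settles the oligomorphic case.

In the order case, assume also that the value of each register $r$ at each time $t$ tends to a limit $L_t(r)\in\mathbb N\cup\{\infty\}$. This limit is finite for $r\in S$. Shrink $I$ so that each sequence $(L_t(r))_{t\in I}$ is constantly $\infty$, or finite and constant, or finite and strictly increasing. Discard finitely many times so that the increasing sequences lie above the finite constant ones.

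Given $s<t$ in $I$, take $\theta>0$ above all finite limits at times $0,\dots,t$. For large $n$, every value of $\rho_n$ at these times either equals its finite limit, or has limit $\infty$ and exceeds $\theta$. The choice of $I$ now gives (L1) and (L3), and finiteness of the limits on $S$ gives (L2). ∎

**Lemma 3 (pumping).** *Let $\pi\lambda\tau$ be a finite run over $\mathbb U$ or an infinite run over $\mathbb D$, in which $\lambda$ is an $S$-loop. There are runs $\rho_0,\rho_1,\dots$ over $\mathbb D$ such that:*

1. *$\rho_n$ consists of a copy of $\pi$, then $n+1$ copies of $\lambda$, then a copy of $\tau$;*
2. *up to the end of these copies of $\lambda$, the registers in $S$ have the same values in $\rho_n$ as in all later runs.*

*Proof.* Let $\lambda$ go from $C_s$ to $C_t$. For any automorphism $h$ with $h(C_s)=C_t$, the following segments fit together into a run over $\mathbb U$:
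$$\sigma_n=\pi\;\lambda\;h(\lambda)\cdots h^n(\lambda)\;h^n(\tau).$$
In the oligomorphic case, take $\rho_n=\sigma_n$.

In the order case, let $h$ be the linear interpolation of $0\mapsto0$, $\theta\mapsto\theta$ and $C_s(r)\mapsto C_t(r)$ for $r\in R$. It exists by (L1). By (L3), there is $\alpha\le\theta$ such that $h$ is the identity on $[0,\alpha]$ and $h(d)>d$ for all real $d\in(\alpha,\theta)$. So for $d<\theta$, the sequence $d,h(d),h^2(d),\dots$ is constant or increasing. If it increases, its limit is a fixed point of $h$, and must be $\theta$.

Let $V$ consist of $0$ and the values in $\pi\lambda\tau$. This set is discrete, so
$$W=\bigcup_{k\ge0}h^k\big(V\cap[0,\theta)\big)$$
is a union of finitely many sequences, each constant or increasing to $\theta$. Hence each $w\in W$ has only finitely many predecessors in $W$. Call their number the *rank* of $w$.

The values of $\sigma_n$ lie in the discrete set $V\cup h(V)\cup\dots\cup h^n(V)$. Its finitely many points below $\theta$ belong to $W$. Send these to their ranks in $W$, and send the remaining points, in order, to larger integers. This map extends to an automorphism $g_n$. The run $\rho_n=g_n(\sigma_n)$ is over $\mathbb N$ and satisfies 1.

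By (L2), the values of the registers in $S$ along $\pi\lambda\,h(\lambda)\cdots h^n(\lambda)$ are below $\theta$. They are sent to their ranks in $W$, which do not depend on $n$. This gives 2. ∎

A **lasso** is a finite run $\pi\lambda$ over $\mathbb U$ in which $\lambda$ is an $R$-loop that visits every accepting set.

**Corollary 4.** *Every accepting run over $\mathbb D$ has lasso prefixes $\pi\lambda$ with $\pi$ arbitrarily long. Conversely, for every lasso $\pi\lambda$, some accepting run over $\mathbb D$ consists of a copy of $\pi$ followed by copies of $\lambda$.*

*Proof.* Take $S=R$. For the first claim, apply Lemma 2 to a constant sequence. For the second, apply Lemma 3 with $\tau$ empty. Each $\rho_n$ is a prefix of the next, and we take their union. ∎

## 4. One pattern

Put $R_J=\bigcup_{j\in J}R_j$. A **$J$-stall** in a run of $B$ is an $R_J$-loop such that

- its steps are silent;
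- all steps from the start of the run to the end of the loop are synchronous;
- each component $j\in J$ visits an accepting state in it.

A run of $B$ is *balanced* if its two components have the same weight.

**Proposition 5.** *The following are equivalent.*

1. *There is a $J$-conflict.*
2. *Some balanced accepting run of $B$ over $\mathbb D$ has a $J$-stall.*
3. *Some balanced lasso $\pi\lambda$ of $B$ has a $J$-stall inside $\pi$.*

*Proof.* **1 ⇒ 2.** A $J$-conflict converges on $R_J$, and its subsequences are $J$-conflicts. Apply Lemma 2. Each $\rho_n$ has at most $2i$ non-silent steps, so the limit sequence of transitions does too. Choose $s\in I$ after all of them. The components in $J$ are fixed accepting runs, so we can choose $t>s$ in $I$ such that each of them visits an accepting state in $[s,t]$. For large $n$, this segment is a $J$-stall of $\rho_n$.

**2 ⇒ 1.** Write the run as $\pi\lambda\tau$, where $\lambda$ is the stall, and let $i$ be the common weight. Apply Lemma 3 with $S=R_J$. Each $\rho_n$ is accepting, and its first $n$ steps are synchronous. Both its weights are $i$, because $\lambda$ is silent.

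Let $j\in J$. By Lemma 3, the $j$-th components converge to a run $\beta_j$ of $A$ over $\mathbb D$, which agrees with component $j$ of $\rho_n$ up to time $n$. Its transitions are those of component $j$ in $\pi\lambda\lambda\cdots$, so it is accepting. Its weight is $i$, because component $j$ has marked by the end of $\lambda$ and so has weight $0$ in $\tau$.

For each $j\in J$, replace component $j$ of every $\rho_n$ by $\beta_j$. Nothing changes up to time $n$, so the result is a $J$-conflict.

**2 ⇔ 3.** In a lasso $\pi\lambda$ of $B$, both components have marked by the end of $\lambda$. The states at the two ends of $\lambda$ are equal, so both have marked in $\pi$. All weight therefore lies in $\pi$, however the run continues. Now apply Corollary 4 in both directions. ∎

## 5. The algorithm

**Lemma 6.** *In a directed graph with $N$ vertices and edge weights in $\{-1,0,1\}$, a shortest walk of weight $0$ between two given vertices has all its prefix weights in $[-N^2,N^2]$.*

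*Proof.* By symmetry, suppose a prefix has weight $H>N^2$. For $0\le\ell\le H$, let $a_\ell$ be the last time up to the end of this prefix at which the accumulated weight is $\ell$. Let $b_\ell$ be the first such time from the end of the prefix onwards. Two levels $\ell<\ell'$ have the same pair of vertices at these times. The segments $[a_\ell,a_{\ell'}]$ and $[b_{\ell'},b_\ell]$ are then closed walks of opposite weights. Deleting both gives a shorter walk of weight $0$. ∎

**A finite graph.** A nondeterministic verifier can check condition 3 of Proposition 5, except for balance, while generating the run step by step. Its memory holds:

- the current configuration and one saved configuration;
- in the order case, two thresholds guessed at the start, one for each loop;
- its phase: before the stall, in it, between the loops, in the last loop, or finished;
- two bits recording accepting visits in the current loop.

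It checks synchrony, silence and (L2) as it goes. It saves the configuration when a loop starts, and checks the orbit condition and (L3) when the loop ends. Give a move that simulates a step of $B$ the difference of that step's two weights, and give other moves weight $0$.

The moves, the initial memories and the finished memories are invariant under automorphisms. Let $G$ be the finite graph of orbits of memories, with an edge of weight $w$ whenever some representatives are joined by a move of weight $w$. By invariance, an edge can be followed from *every* representative of its source. So walks in $G$ lift to computations of the verifier.

Hence a $J$-conflict exists iff $G$ has a walk of weight $0$ from an initial vertex to a finished one. Weights are bounded in absolute value by the size of $T$. Subdividing edges brings them into $\{-1,0,1\}$, and Lemma 6 then bounds the counter needed to find such a walk.

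**Naming orbits.** A memory consists of finite control data and a tuple in $\mathbb U^k$, where $k$ is linear in the number of registers. We have a computable bound $p(k)$ on the length of formulas needed to define the orbits of $\mathbb U^k$:

- For a decidable oligomorphic domain, search for as many satisfiable, pairwise disjoint formulas as there are orbits. They exist, and each must define one orbit.
- For a polynomially decidable domain, $p$ is a polynomial by assumption.
- The structure $(\mathbb Q_{\ge0},<,0)$ is polynomially decidable. Its orbits are order types, and a sentence is evaluated in polynomial space by extending an order type one variable at a time.

A formula of length at most $p(k)$ defines an orbit iff it is satisfiable and no formula of length at most $p(k)$ splits it into two nonempty parts. Use these formulas as names. Whether a vertex is initial or finished, and whether an edge exists, are then first-order questions about $\mathbb U$. To assert that two tuples share an orbit, guess its name.

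So $G$ is computable. With Lemma 1 and Proposition 5, this proves **(a)**.

If $\mathbb U$ is polynomially decidable, names have polynomial length and all these tests take polynomial space. The subdivided graph has at most exponentially many vertices, so the counter needs polynomially many bits. Guess the walk, storing only the current vertex and the counter. Savitch's theorem gives the PSPACE upper bound for the problems in (a).

The same search, without the stall and the counter, decides whether an arbitrary automaton has a lasso. By Corollary 4 we obtain:

**Corollary 7.** *It is decidable whether an automaton has an accepting run over $\mathbb D$.*

## 6. Continuity and computability

We prove **(b)**. A machine writes each output prefix after reading a finite input prefix. So a computable function is continuous, and an $m$-computable function has modulus $m$. For the converses, let $f$ be continuous.

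**The least modulus.** Suppose $f$ is uniformly continuous. It then has a pointwise least modulus $\mu$, which is nondecreasing. We have $\mu(i)>n$ iff $B$ has a balanced accepting run with weights less than $i$ whose first $n$ steps are synchronous. Bounded counters in the state turn this into an instance of Corollary 7. So $\mu$ is computable.

Put $\ell_i=\mu(i+1)$ if $f$ is uniformly continuous, and $\ell_i=\infty$ otherwise. By (a), we can tell which case holds. It suffices to compute $f(x)_i$ from at most $\ell_i$ letters of $x$. Doing so for $i=0,1,\dots$ computes $f$, and $m$-computes it for every modulus $m$, including the computable modulus $\mu$.

**A decidable test.** Fix a computable enumeration $d_0,d_1,\dots$ of $\mathbb D$, with $d_j=j$ in the order case. Let $F=\{d_0,\dots,d_M\}$ contain the constants, the letters of a finite word $u$, and a candidate letter $a$. The *admissible* maps $e:F\to\mathbb D$ are all embeddings in the oligomorphic case, and only the inclusion in the order case. Such a map *refutes* $(F,u,i,a)$ if some $y\in\operatorname{dom}f$ starts with $e(u)$ and has $f(y)_i\ne e(a)$.

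The existence of a refutation is decidable. Add to $A$ unchanging registers $z_d$ for $d\in F$. Require initially that $d\mapsto z_d$ is an embedding and that $\mathit{val}\ne z_a$. This condition is quantifier-free, and representability lets us compute it. Using bounded counters in the state, require that the input starts with $z_{u_0}z_{u_1}\cdots z_{u_{|u|-1}}$ and that the weight is $i$. In the oligomorphic case, an accepting run exists exactly when a refutation does.

In the order case, require also that every register always equals some $z_d$ or exceeds $z_M$. This holds automatically if $z_d=d$ for all $d$. Conversely, given any accepting run, replacing each value by its rank among the values of the run yields one with $z_d=d$ for all $d$. In both cases, Corollary 7 applies.

**The machine.** For $k=0,1,\dots$, let $v_k$ be the prefix of $x$ of length $\min(k,\ell_i)$. Let $F_k$ be the shortest initial segment of the enumeration containing $d_k$, the constants and the letters of $v_k$. As soon as $(F_k,v_k,i,a)$ has no refutation for some $a\in F_k$, return $a$.

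The answer is correct, since the inclusion is admissible and we may take $y=x$.

Suppose the search never stops on some $x\in\operatorname{dom}f$. Put $a=f(x)_i$. Then $(F_k,v_k,i,a)$ has a refutation for all large $k$. We claim that a single embedding $e:\mathbb D\to\mathbb D$ restricts to such a refutation for all large $k$.

In the order case, $e$ is the identity. In the oligomorphic case, the refutations at stage $k$ are closed under composition with automorphisms and form finitely many orbits. Also, a refutation at stage $k+1$ restricts to one at stage $k$. König's lemma gives a sequence of orbits, each restricting into the previous one. Applying automorphisms, choose representatives in turn so that each extends the previous one. Their union is $e$.

Embeddings preserve runs, so $e(x)\in\operatorname{dom}f$ and $f(e(x))_i=e(a)$. Thus, for all large $k$, some $y\in\operatorname{dom}f$ agrees with $e(x)$ on $\min(k,\ell_i)$ letters and has $f(y)_i\ne f(e(x))_i$. If $\ell_i=\infty$, this contradicts continuity at $e(x)$. Otherwise it contradicts the fact that $\mu$ is a modulus. This proves **(b)**, and with it the remaining upper bounds in (c). ∎

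## 7. Hardness

Fix a deterministic polynomial-space Turing machine with binary tape that decides a PSPACE-complete language. Given an instance, build a transducer that writes the initial tape and simulates the machine, with no output and no accepting states. Its state holds the machine's state and head position. It has one register per cell, representing $0$ if it equals $c$ and $1$ otherwise. It writes a bit by requiring the input letter to be equal to $c$, or different from $c$, and storing it.

If the machine accepts, which happens after a number of steps determined by the instance, control passes to a fixed transducer.

- For functionality, use one that guesses and outputs an arbitrary letter at every step. It is not functional.
- For the other four problems, use one that maps $c^\omega$ to $c^\omega$, and $c^ndy$ to $d^\omega$ for $d\ne c$. It is functional, and discontinuous at $c^\omega$.

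If the machine rejects, the resulting transducer defines the empty function, which has all five properties. If it accepts, the property in question fails. Since PSPACE is closed under complement, this completes **(c)** and the proof of the theorem. ∎

## 8. Two remarks

**Cauchy continuity.** The paper [1] also considers functions that extend continuously to the closure of their domain. They need no new argument. The machine of Section 6 with $\ell_i=\infty$ computes the extension, by the same proof, since the extension also commutes with embeddings. The extension fails to exist iff some $\varnothing$-conflict converges on $\{\mathit{in}_1\}$. Sections 4 and 5 decide this within the same bounds, with $J=\varnothing$ and $\{\mathit{in}_1\}$ in place of $R_J$.

**Why Section 6 uses embeddings.** The next-letter algorithm of [1] for oligomorphic domains uses the orbit of a concrete input prefix. Representability alone does not make that orbit computable. For example, fix an injective enumeration of the halting set, and pair $2n$ with $2j+1$ when $n$ is its $j$-th element. The resulting equivalence relation on $\mathbb N$, with any constant, is a representable, decidable oligomorphic domain. Yet whether a given element has a partner is undecidable. Section 6 only evaluates atomic relations on concrete data, so it proves (b) under the hypothesis as stated.
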